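\documentclass[10pt,oneside,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan,urlcolor=blue]{hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\tint}{{\textstyle\int}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short construction of the Gibbs measures of DNLS]
{A short construction of the Gibbs measures of the periodic derivative
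nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55, 37K10, 37L50, 60G15}
\keywords{Gibbs measures, DNLS, integrable systems}

\begin{document}

\begin{abstract}
Genovese, Luc\`a and Valeri attached a Gibbs measure to each integral of motion
$E_k$, $k\geq2$, of the periodic derivative nonlinear Schr\"odinger (DNLS)
equation, under a small mass cut-off. We give a short and elementary proof of
their theorem. The only singular part of $E_k$ is controlled by the $H^{-1}$ norm
of a product of two independent Gaussian fields, and this product is Gaussian once
one of the factors is fixed. The argument also shows that the densities converge
in $L^p$ for every finite $p$, and that it suffices to cut off the mass below
$2\pi/|\beta|$, where $\beta$ is the coupling constant.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
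\section{Introduction}\label{sec:intro}

This note is about the derivative nonlinear Schr\"odinger equation (DNLS)
\begin{equation}\label{eq:dnls}
i\psi_t=\psi''+i\beta\left(|\psi|^2\psi\right)'\,,
\qquad x\in\T=\R/2\pi\Z\,,
\end{equation}
where $\psi$ is complex valued, $\beta\in\R$, and primes denote derivatives in $x$.
The equation is integrable \cite{KN78,DSK13} and has a sequence of polynomial
integrals of motion $\tint h_n$, $n\geq0$. Those of even index,
$E_k:=\tint h_{2k}$, have leading part $\frac12\|\psi^{(k)}\|_{L^2}^2$. The first
two are
\begin{equation}\label{eq:E01}
E_0=\frac12\|\psi\|_{L^2}^2\,,
\qquad
E_1=\frac12\|\psi'\|_{L^2}^2+\frac{3\beta}{4}\int|\psi|^2\im(\bar\psi\psi')
+\frac{\beta^2}{4}\|\psi\|_{L^6}^6\,.
\end{equation}
We write $\int f=\frac1{2\pi}\int_\T f\,dx$, and all Lebesgue norms on $\T$ refer
to this probability measure.

Gibbs measures with a mass cut-off were introduced for the NLS equation by
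Lebowitz, Rose and Speer \cite{LRS88} and proved invariant by Bourgain \cite{B94}.
Measures built on higher integrals of motion go back to Zhidkov \cite{Zh01}; for the
Benjamin--Ono equation they are due to Tzvetkov and Visciglia \cite{Tz10,TV13}.
For DNLS, the measure corresponding to $E_1$ was constructed by Thomann and
Tzvetkov \cite{TT10}, and its invariance was established in \cite{NORS12,NRSS11}.

The measures corresponding to $E_k$, $k\geq2$, were constructed by Genovese,
Luc\`a and Valeri \cite{GLV16}, and it is their theorem that we reprove. The
obstacle is a quartic term of $E_k$ containing $\psi^{(k)}$, which for a typical
$\psi$ is no more regular than white noise. In \cite{GLV16} this term is computed
explicitly and shown to converge through a Wick expansion of eighth order. Its tail is then estimated in
three ranges, by means of hypercontractivity, large deviations for quadratic forms
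and an $\varepsilon$-net. The same scheme is used again in \cite{GLV19}, and a
similar quartic expression is handled in \cite{GLT22} by a second moment
computation followed by the frequency splitting of \cite{B94}.

Our aim is to show that these tools can all be dispensed with. The probabilistic
part of the proof below consists of one orthogonality identity and Jensen's
inequality. The algebraic part is a count of derivatives.

\subsection{Set up and Main Result}

For $s\in\R$ let $\|f\|_{H^s}^2=\sum_{n\in\Z}(1+n^2)^s|\hat f(n)|^2$, and let
$f_N=\sum_{|n|\leq N}\hat f(n)e^{inx}$. The Gaussian measure $\gamma_k$ with
covariance $(\mathbb I+(-\Delta)^k)^{-1}$ is the law of
\begin{equation}\label{eq:series}
\psi(x)=\sum_{n\in\Z}\frac{g_n+i\tilde g_n}{\sqrt{1+n^{2k}}}\,e^{inx}\,,
\end{equation}
where $g_n,\tilde g_n$ are independent standard real Gaussian variables. The
symbol $\E$ stands for integration with respect to $\gamma_k$.

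Put $\tint q_k(\psi)=E_k(\psi)-\frac12\|\psi^{(k)}\|_{L^2}^2$. For $R>0$ let
$\chi_R:\R\to[0,1]$ be continuous, equal to $1$ on $[-R/2,R/2]$ and to $0$ outside
$[-R,R]$. Given $R_0,\dots,R_{k-1}>0$, the truncated Gibbs densities of
\cite{GLV16} are
\begin{equation}\label{eq:G}
G_{k,N}(\psi)=\Big(\prod_{m=0}^{k-1}\chi_{R_m}\big(E_m(\psi_N)\big)\Big)
e^{-\tint q_k(\psi_N)}\,.
\end{equation}

\begin{theorem}\label{thm:main}
Let $k\geq2$ and $R_0,\dots,R_{k-1}>0$, with $2|\beta|R_0<1$. As $N\to\infty$, the
densities $G_{k,N}$ converge in measure with respect to $\gamma_k$ to a function
$G_k$. For every $1\leq p<\infty$ we have $G_k\in L^p(\gamma_k)$ and
$G_{k,N}\to G_k$ in $L^p(\gamma_k)$. Moreover $\E[G_k]>0$.
\end{theorem}

In particular the measures $G_{k,N}\,d\gamma_k$ converge in total variation to the
non-zero Gibbs measure $d\rho_k=G_k\,d\gamma_k$.

\begin{remark}
Theorem \ref{thm:main} contains \cite[Theorem 1.1]{GLV16}, which assumes that
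$R_0\leq\sqrt{2/(9|\beta|)}$ is sufficiently small and covers $1\leq p<p_0$, for
some $p_0>1$ depending on $k$, $|\beta|$ and the $R_m$. In the proofs of \cite{GLV16} the number
$\sqrt{2/(9|\beta|)}$ serves as a bound for $\|\psi\|_{L^2}$. This amounts to
$E_0\leq1/(9|\beta|)$, which lies within our range. Our hypothesis corresponds to
$\int_\T|\psi|^2dx<2\pi/|\beta|$, the mass condition of Hayashi and Ozawa
\cite{HO92}. We do not claim that it is optimal.
\end{remark}

\subsection{Strategy of the Proof}

Write $\psi=a+ib$ with $a,b$ real. In Section \ref{sec:structure} we integrate by
parts to obtain
$$
\tint q_k=\tint w(a,b)\,a^{(k-1)}b^{(k)}+\text{terms with derivatives of order at most }k-1\,,
$$
where $w$ is a polynomial that we never need to know. In Section \ref{sec:control}
we check that the cut-offs confine $\psi_N$ to a ball of $H^{k-1}$. On this ball
$w(a,b)$ is bounded in $H^1$, so the first term is bounded by a constant times
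$$
\|a^{(k-1)}b^{(k)}\|_{H^{-1}}\,.
$$

Now $a$ and $b$ are independent under $\gamma_k$. For fixed $a$, the product
$a^{(k-1)}b^{(k)}$ is therefore a \emph{Gaussian} vector in $H^{-1}$. Its mean
square norm is at most a constant times $\|a^{(k-1)}\|_{L^2}^2$, and this quantity
is bounded by the cut-offs. Hence the singular term has Gaussian tails on their
support. One identity, proved in Section \ref{sec:convergence}, gives both this
variance bound and the convergence of the densities. Section \ref{sec:proof}
concludes, using the standard facts on Gaussian vectors proved in Appendix
\ref{app:gauss}.

Several ingredients are borrowed. Freezing one coordinate of a planar Gaussian path
is a classical device in the study of L\'evy's stochastic area \cite{Le51}. A
different conditioning, on the modulus of $\psi$, was applied to the DNLS gauge map
in \cite{NRSS11}. Writing a singular functional as a continuous function of the
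path and of one additional quadratic object is the point of view of rough paths
\cite{Ly98}; see also the stochastic currents of \cite{FGGT05}. Section
\ref{sec:control} follows the induction of \cite{Zh01,GLV16}, started with the gauge
argument of \cite{HO92}. Our treatment of the lower order terms, by interpolation
against the cut-off, is close to the one of $\int|\psi|^4$ in \cite{LPSV26}. To our
knowledge, the conditional estimate in $H^{-1}$ has not been used before to construct
these measures.

Apart from textbook facts we quote two results: the existence of the integrals of
motion, recalled in \eqref{eq:lenard}, and the sharp Gagliardo--Nirenberg inequality
\eqref{eq:GN}. Constants are allowed to depend on $k$, $\beta$ and the $R_m$, but
never on $N$ or $\psi$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Structure of the Integrals of Motion}\label{sec:structure}

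Throughout this section identities between integrals are meant for smooth
$\psi=a+ib$. A \emph{differential polynomial} is a real polynomial in $a$, $b$ and
their derivatives. We denote by $\Pol_d$ the span of the monomials carrying at most
$d$ derivatives in total, and we set $\Pol_{-1}=\{0\}$.

\subsection{Counting derivatives}

The integrals of motion are defined by the Lenard--Magri recursion of \cite{DSK13}
(see also \cite[Section 2.5]{GLV16}), which in complex notation reads as follows.
There are differential polynomials $h_n,\theta_n$, $n\geq0$, without constant term,
such that the gradients
$\xi_n=\frac{\delta h_n}{\delta a}+i\frac{\delta h_n}{\delta b}$ satisfy
\begin{equation}\label{eq:lenard}
\xi_0=\psi\,,\qquad
\theta_n'=\re(\bar\psi\,\xi_n')\,,\qquad
\xi_{n+1}=-i\xi_n'+2\beta\theta_n\psi\,.
\end{equation}
The functionals are recovered from their gradients by
\begin{equation}\label{eq:homotopy}
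\tint h_n(\psi)=\int_0^1\frac{d}{dt}\Big(\tint h_n(t\psi)\Big)dt
=\int_0^1\Big(\re\tint\bar\psi\,\xi_n(t\psi)\Big)dt\,.
\end{equation}
The first two steps give $\theta_0=\frac12|\psi|^2$,
$\theta_1=\im(\bar\psi\psi')+\frac34\beta|\psi|^4$ and
$$
\xi_1=-i\psi'+\beta|\psi|^2\psi\,,\qquad
\xi_2=-\psi''-3i\beta|\psi|^2\psi'+\tfrac32\beta^2|\psi|^4\psi\,.
$$
Thus \eqref{eq:dnls} is the equation $\psi_t=\xi_1'$, and \eqref{eq:homotopy} yields
\eqref{eq:E01}. (The coefficient $3\beta/4$ agrees with \cite{GLV19}, where a
misprint in the introduction of \cite{GLV16} is corrected.) About the higher
integrals we need only the following.

\begin{lemma}\label{lem:count}
For every $k\geq1$ we have $E_k=\frac12\|\psi^{(k)}\|_{L^2}^2+\tint q_k$ with
$q_k\in\Pol_{2k-1}$.
\end{lemma}

\begin{proof}
We claim that $\eta_n:=\xi_n-(-i\partial_x)^n\psi$ belongs to
$\Pol_{n-1}+i\Pol_{n-1}$. This is clear for $n=0$. If it holds for $n$, then
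$\theta_n'\in\Pol_{n+1}$. Since $\partial_x$ raises the number of derivatives by
exactly one and annihilates only the constants, $\theta_n\in\Pol_n$. Hence
$\eta_{n+1}=-i\eta_n'+2\beta\theta_n\psi\in\Pol_n+i\Pol_n$, which proves the claim.
Now insert $\xi_{2k}=(-1)^k\psi^{(2k)}+\eta_{2k}$ in \eqref{eq:homotopy}.
\end{proof}

\subsection{Isolating the singular term}

\begin{lemma}\label{lem:parts}
Let $k\geq2$ and $q\in\Pol_{2k-1}$. There are $w\in\Pol_0$ and $r\in\Pol_{2k-1}$,
with $r$ containing only derivatives of order at most $k-1$, such that
$$
\tint q=\tint w\,a^{(k-1)}b^{(k)}+\tint r\,.
$$
If $q\in\Pol_{2k-2}$, we can take $w=0$.
\end{lemma}

\begin{proof}
Consider a monomial of $q$ with a factor of order $\alpha\geq k$. Its other factors
carry at most $k-1$ derivatives in total. If all of them have order at most
$\alpha-2$, one integration by parts lowers the highest order and preserves the
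total number of derivatives. This can be repeated until all orders are at most
$k-1$, unless we reach a monomial
$$
w\,u^{(k-1)}v^{(k)}\,,\qquad u,v\in\{a,b\}\,,\quad w\in\Pol_0\,,
$$
which is impossible for $q\in\Pol_{2k-2}$. For such a monomial we use
$$
\tint w\big(u^{(k-1)}v^{(k)}+v^{(k-1)}u^{(k)}\big)=-\tint w'u^{(k-1)}v^{(k-1)}\,.
$$
As $k\geq2$, the right hand side has the form allowed for $\tint r$. This removes the
cases $u=v$ and reduces the case $(u,v)=(b,a)$ to $(u,v)=(a,b)$.
\end{proof}

We now treat the product $a^{(k-1)}b^{(k)}$ as a separate variable. Set
$$
\X_k:=H^{k-2/3}\times H^{-1}\,.
$$

\begin{proposition}\label{prop:Phi}
Let $k\geq2$ and $q\in\Pol_{2k-1}$. There is a continuous function
$\Phi_q:\X_k\to\R$ such that
$\tint q(\psi)=\Phi_q\big(\psi,a^{(k-1)}b^{(k)}\big)$ for smooth $\psi$. For every
$B>0$ there is a constant $C=C(q,B)$ such that
\begin{equation}\label{eq:Phi}
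|\Phi_q(\psi,Z)|\leq C\Big(1+\|\psi\|_{H^{k-2/3}}^{3/2}+\|Z\|_{H^{-1}}\Big)
\qquad\text{whenever }\|\psi\|_{H^{k-1}}\leq B\,.
\end{equation}
If $q\in\Pol_{2k-2}$, then $\Phi_q$ does not depend on $Z$.
\end{proposition}

\begin{proof}
With $w$ and $r$ as in Lemma \ref{lem:parts}, define
$$
\Phi_q(\psi,Z):=\re\langle w(\psi),Z\rangle+\tint r(\psi)\,,
$$
where the bracket is the duality between $H^1$ and $H^{-1}$. Since $H^1$ is an algebra
and $k-1\geq1$, the map $\psi\mapsto w(\psi)$ from $H^{k-1}$ to $H^1$ is continuous and
bounded on bounded sets. This takes care of the first term.

A monomial of $r$ has at most three factors of order $k-1$, because
$4(k-1)>2k-1$. We estimate these factors in $L^3$, using H\"older's inequality and
the embedding $H^{1/3}\subset L^6$:
$$
\|\psi^{(k-1)}\|_{L^3}^3
\leq\|\psi^{(k-1)}\|_{L^2}^{3/2}\|\psi^{(k-1)}\|_{L^6}^{3/2}
\leq C\|\psi\|_{H^{k-1}}^{3/2}\|\psi\|_{H^{k-2/3}}^{3/2}\,.
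$$
Each remaining factor has order at most $k-2$, so its $L^\infty$ norm is at most
$C\|\psi\|_{H^{k-1}}$. Thus $\tint r$ is a finite sum of bounded multilinear forms on
$H^{k-2/3}$, evaluated on the diagonal. It is therefore continuous, and it is bounded by
$C(1+\|\psi\|_{H^{k-2/3}}^{3/2})$ when $\|\psi\|_{H^{k-1}}\leq B$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Control of the Sobolev Norms}\label{sec:control}

Here we show that the cut-offs in \eqref{eq:G} bound the $H^{k-1}$ norm. This is
the only place where the condition on $R_0$ is used.

\begin{proposition}\label{prop:ball}
Let $k\geq2$ and $2|\beta|R_0<1$. There is $B=B(R_0,\dots,R_{k-1},k,\beta)$ such that
every trigonometric polynomial $\psi$ with $|E_m(\psi)|\leq R_m$ for
$0\leq m\leq k-1$ satisfies $\|\psi\|_{H^{k-1}}\leq B$.
\end{proposition}

We begin with the $H^1$ norm. The sharp Gagliardo--Nirenberg inequality \cite{We83}
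states that $\|u\|_{L^6(\R)}^3\leq\frac2\pi\|u\|_{L^2(\R)}^2\|u'\|_{L^2(\R)}$ for
$u\in H^1(\R)$. If $u\in H^1(\T)$ vanishes at some point, we can cut the circle there
and extend $u$ by zero. In our normalisation this gives
\begin{equation}\label{eq:GN}
\|u\|_{L^6}^3\leq4\|u\|_{L^2}^2\|u'\|_{L^2}\,.
\end{equation}

\begin{lemma}\label{lem:H1}
If $2|\beta|R_0<1$, the trigonometric polynomials with $E_0\leq R_0$ and
$E_1\leq R_1$ form a bounded subset of $H^1$.
\end{lemma}

\begin{proof}
Let $\psi\neq0$ and $D:=\psi'+\frac{3i\beta}{4}|\psi|^2\psi$. Completing the square in
\eqref{eq:E01}, we find
$$
E_1=\tfrac12\|D\|_{L^2}^2-\tfrac{\beta^2}{32}\|\psi\|_{L^6}^6\,.
$$
Away from the finitely many zeros of $\psi$ we have
$|\psi|\,|\psi|'=\re(\bar\psi D)$. So $u:=|\psi|-\min|\psi|$ satisfies $|u'|\leq|D|$
a.e. Moreover $0\leq u\leq|\psi|$ and $\min|\psi|\leq\|\psi\|_{L^2}\leq\sqrt{2R_0}$.
By \eqref{eq:GN},
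\begin{equation}\label{eq:L6}
\|\psi\|_{L^6}\leq\sqrt{2R_0}+\big(8R_0\|D\|_{L^2}\big)^{1/3}\,,
\end{equation}
and therefore
$$
R_1\geq\tfrac12\|D\|_{L^2}^2
-\tfrac{\beta^2}{32}\Big(\sqrt{2R_0}+\big(8R_0\|D\|_{L^2}\big)^{1/3}\Big)^6\,.
$$
The leading term on the right is $(\frac12-2\beta^2R_0^2)\|D\|_{L^2}^2$, and its
coefficient is positive. Hence $\|D\|_{L^2}$ is bounded. So are $\|\psi\|_{L^6}$, by
\eqref{eq:L6}, and
$\|\psi'\|_{L^2}\leq\|D\|_{L^2}+\frac34|\beta|\|\psi\|_{L^6}^3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ball}]
By Lemma \ref{lem:H1} we have a bound in $H^1$. Let $2\leq m\leq k-1$ and suppose that
we have a bound in $H^{m-1}$. Since $L^1\subset H^{-1}$,
$$
\|a^{(m-1)}b^{(m)}\|_{H^{-1}}\leq C\|a^{(m-1)}\|_{L^2}\|b^{(m)}\|_{L^2}
\leq C\|\psi\|_{H^m}\,.
$$
Lemma \ref{lem:count} and \eqref{eq:Phi}, both with $m$ in place of $k$, give
$$
\tfrac12\|\psi^{(m)}\|_{L^2}^2\leq R_m+\big|\tint q_m(\psi)\big|
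\leq C\big(1+\|\psi\|_{H^m}^{3/2}\big)\,.
$$
As $\|\psi\|_{L^2}$ is bounded and $3/2<2$, we obtain a bound in $H^m$. The statement
follows by induction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Convergence of the Densities}\label{sec:convergence}

From now on $k\geq2$ is fixed and $\psi=a+ib$ has law $\gamma_k$. Note that
$\psi_N=a_N+ib_N$ with $a_N,b_N$ real. We set
$$
Z_N:=a_N^{(k-1)}b_N^{(k)}\,,\qquad \kappa:=\sum_{n\in\Z}\frac1{1+n^2}\,.
$$
The fields $a$ and $b$ are independent (Lemma \ref{lem:gamma}). We write $\E_b$ for the
expectation over $b$ with $a$ fixed.

\begin{proposition}\label{prop:Z}
The pairs $(\psi_N,Z_N)$ converge in $L^2(\gamma_k;\X_k)$ to a limit $(\psi,Z)$.
Furthermore, for every $N$,
\begin{equation}\label{eq:variance}
\E_b\|Z_N\|_{H^{-1}}^2\leq\kappa\,\|a_N^{(k-1)}\|_{L^2}^2\,.
\end{equation}
\end{proposition}

\begin{proof}
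By Lemma \ref{lem:gamma}, $\E\|\psi\|_{H^{k-2/3}}^2<\infty$, so $\psi_N\to\psi$ in
$L^2(\gamma_k;H^{k-2/3})$ by dominated convergence. Next, $Z_N$ is the sum of the terms
$$
T_{jl}:=(ij)^{k-1}(il)^k\,\hat a(j)\,\hat b(l)\,e^{i(j+l)x}
$$
over $|j|,|l|\leq N$. For fixed $a$ these terms are orthogonal with respect to
$\E_b\langle\cdot,\cdot\rangle_{H^{-1}}$. Indeed, two terms with different $l$ are
uncorrelated by \eqref{eq:cov}, and two terms with the same $l$ and different $j$ have
different frequencies. Hence, for every finite $\Lambda\subset\Z^2$,
\begin{equation}\label{eq:key}
\E_b\Big\|\sum_{(j,l)\in\Lambda}T_{jl}\Big\|_{H^{-1}}^2
=\sum_{(j,l)\in\Lambda}\frac{j^{2k-2}|\hat a(j)|^2}{1+(j+l)^2}\,
\frac{l^{2k}}{1+l^{2k}}\,.
\end{equation}
Bounding the last fraction by $1$ and summing first in $l$, we get
\eqref{eq:variance}. Averaging \eqref{eq:key} over $a$, we get for $N>M$
$$
\E\|Z_N-Z_M\|_{H^{-1}}^2\leq\sum_{\max(|j|,|l|)>M}
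\frac{j^{2k-2}}{1+j^{2k}}\,\frac1{1+(j+l)^2}\,.
$$
This is the tail of a series whose sum over $\Z^2$ is
$\kappa\sum_j j^{2k-2}/(1+j^{2k})<\infty$. So $(Z_N)$ is a Cauchy sequence in
$L^2(\gamma_k;H^{-1})$.
\end{proof}

For $m\leq k-1$, Lemma \ref{lem:count} shows that $E_m$ is the integral of an element
of $\Pol_{2k-2}$. By Proposition \ref{prop:Phi} it extends continuously to
$H^{k-2/3}$, and we keep the name $E_m$ for the extension.

\begin{corollary}\label{cor:measure}
The densities $G_{k,N}$ converge in measure to
\begin{equation}\label{eq:limit}
G_k:=\Big(\prod_{m=0}^{k-1}\chi_{R_m}\big(E_m(\psi)\big)\Big)e^{-\Phi_{q_k}(\psi,Z)}\,.
\end{equation}
\end{corollary}

\begin{proof}
The right hand side of \eqref{eq:limit} is a continuous function of
$(\psi,Z)\in\X_k$, and its value at $(\psi_N,Z_N)$ is $G_{k,N}$. Continuous maps
preserve convergence in measure, so Proposition \ref{prop:Z} applies.
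\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

It remains to bound the densities uniformly in $N$. The cut-offs involve both $a$ and
$b$. We keep only a consequence of them that involves $a$ alone, so that the integral
over $b$ is still Gaussian.

\begin{proposition}\label{prop:Lp}
Under the assumptions of Theorem \ref{thm:main}, $\sup_N\E[G_{k,N}^p]<\infty$ for
every $1\leq p<\infty$.
\end{proposition}

\begin{proof}
Let $B$ be given by Proposition \ref{prop:ball}, and put
$$
A_N:=\big\{\|a_N^{(k-1)}\|_{L^2}\leq B\big\}\,,\qquad
\sigma^2:=\max\big(\E\|\psi\|_{H^{k-2/3}}^2,\ \kappa B^2\big)\,.
$$
Where $G_{k,N}\neq0$ we have $\|\psi_N\|_{H^{k-1}}\leq B$. There the event $A_N$ occurs and
\eqref{eq:Phi} applies. With $t:=\max(\|\psi_N\|_{H^{k-2/3}},\|Z_N\|_{H^{-1}})$, it gives
$$
p\,\big|\tint q_k(\psi_N)\big|\leq pC\big(1+t^{3/2}+t\big)\leq C_p+\frac{t^2}{4\sigma^2}\,,
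$$
where $C_p$ does not depend on $N$. Consequently, everywhere,
$$
G_{k,N}^p\leq e^{C_p}\bigg[
\exp\Big(\frac{\|\psi_N\|_{H^{k-2/3}}^2}{4\sigma^2}\Big)
+\mathbf 1_{A_N}\exp\Big(\frac{\|Z_N\|_{H^{-1}}^2}{4\sigma^2}\Big)\bigg]\,.
$$
The first term in the bracket has expectation at most $\sqrt2$, by Lemma
\ref{lem:jensen} applied to $\psi_N$. For the second term, note that $A_N$ depends only
on $a$, and fix $a$ in $A_N$. Then $Z_N$ is a linear function of $b_N$, hence a centred
Gaussian vector in a finite dimensional subspace of $H^{-1}$. By \eqref{eq:variance},
$\E_b\|Z_N\|_{H^{-1}}^2\leq\sigma^2$. So Lemma \ref{lem:jensen} bounds the expectation
over $b$ by $\sqrt2$. Integrating over $a$, we conclude that
$\E[G_{k,N}^p]\leq2\sqrt2\,e^{C_p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Convergence in measure is Corollary \ref{cor:measure}. Let $1\leq p<\infty$. By
Proposition \ref{prop:Lp} the sequence $G_{k,N}$ is bounded in $L^{2p}(\gamma_k)$, so
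the functions $G_{k,N}^p$ are uniformly integrable. Vitali's theorem gives
$G_k\in L^p(\gamma_k)$ and $G_{k,N}\to G_k$ in $L^p(\gamma_k)$.

Finally, $E_0,\dots,E_{k-1}$ are continuous on $H^{k-2/3}$ and vanish at the origin. By
\eqref{eq:limit}, $G_k>0$ a.e. on a small ball of $H^{k-2/3}$ centred at $0$. This ball
has positive measure by Lemma \ref{lem:gamma}, so $\E[G_k]>0$.
\end{proof}

\begin{remark}
The proof of Proposition \ref{prop:Lp} uses nothing about $q_k$ except the count of
derivatives. It shows that for $k\geq2$, every $q\in\Pol_{2k-1}$ and every $B>0$,
$$
\sup_N\E\Big[\mathbf 1_{\{\|\psi_N\|_{H^{k-1}}\leq B\}}\,
e^{|\tint q(\psi_N)|}\Big]<\infty\,.
$$
The restriction $k\geq2$, which is also that of \cite[Theorem 1.1]{GLV16}, is needed in
order to have $w(\psi)\in H^1$. The argument does not cover the case $k=1$ of
\cite{TT10}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
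\appendix
\section{Two Facts on Gaussian Measures}\label{app:gauss}

Both lemmas are standard. The second is the Hilbert space case of Fernique's theorem
\cite{Fe70}.

\begin{lemma}\label{lem:gamma}
Under $\gamma_k$ the fields $a=\re\psi$ and $b=\im\psi$ are independent, centred and
Gaussian, with
\begin{equation}\label{eq:cov}
\E\big[\hat a(j)\overline{\hat a(l)}\big]=\E\big[\hat b(j)\overline{\hat b(l)}\big]
=\frac{\delta_{jl}}{1+j^{2k}}\,.
\end{equation}
Moreover $\E\|\psi\|_{H^{k-2/3}}^2<\infty$, and every ball of $H^{k-2/3}$ centred at the
origin has positive measure.
\end{lemma}

\begin{proof}
By \eqref{eq:series}, the law of $\psi_N$ has density proportional to
$e^{-\frac12Q(\psi_N)}$, where $Q(f)=\|f\|_{L^2}^2+\|f^{(k)}\|_{L^2}^2$. Since
$Q(\psi_N)=Q(a_N)+Q(b_N)$, the fields $a_N$ and $b_N$ are independent centred Gaussian
vectors with the same law, for every $N$. Formula \eqref{eq:cov} follows from
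\eqref{eq:series} and $\hat a(j)=\frac12\big(\hat\psi(j)+\overline{\hat\psi(-j)}\big)$.
Next,
$$
\E\|\psi\|_{H^{k-2/3}}^2=2\sum_{n\in\Z}\frac{(1+n^2)^{k-2/3}}{1+n^{2k}}<\infty\,.
$$
Given $\varepsilon>0$, the event $\{\|\psi-\psi_N\|_{H^{k-2/3}}<\varepsilon\}$ therefore
has positive probability for large $N$. It is independent of
$\{\|\psi_N\|_{H^{k-2/3}}<\varepsilon\}$, which has positive probability because $\psi_N$
has a positive density.
\end{proof}

\begin{lemma}\label{lem:jensen}
Let $X$ be a centred Gaussian vector in a finite dimensional real Hilbert space, and let
$\sigma>0$ satisfy $\E\|X\|^2\leq\sigma^2$. Then
$\E\exp\big(\|X\|^2/(4\sigma^2)\big)\leq\sqrt2$.
\end{lemma}

\begin{proof}
We may assume that $X$ is not identically zero and that $\sigma^2=\E\|X\|^2$.
Diagonalising the covariance, we see that $\|X\|^2/\sigma^2$ has the law of
$\sum_j\lambda_jg_j^2$, with standard Gaussian variables $g_j$ and weights
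$\lambda_j\geq0$ of sum $1$. By Jensen's inequality,
$$
\E\exp\Big(\sum_j\lambda_j\frac{g_j^2}{4}\Big)
\leq\sum_j\lambda_j\,\E\,e^{g_j^2/4}=\sqrt2\,.\qedhere
$$
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
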